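# Data integration across micro-randomized trials with different randomization policies: exact efficiency limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal excursion effect depends on the randomization policy of the micro-randomized trial (MRT) in which it is defined. Two MRTs of the same intervention in the same population can therefore estimate different quantities. We determine when such trials can be pooled, in a nonparametric model in which the influence of past treatments fades. Call two trials linked if their recent treatment histories overlap enough. For constant randomization probabilities, sample sizes of order $n$, and carryover $e^{-\kappa L}$ at lag $L$, the threshold for a link is $n^{C/(2\kappa)}$ decision points per participant, where $C$ is the Chernoff information between the two randomization laws. A trial joined to the internal trial by a chain of links is as informative as if it had used the internal policy. Every other trial gives no first-order improvement in minimax risk. We obtain the exact asymptotic minimax variance and an explicit estimator that attains it. We also give a small change of design that reduces the threshold to a power of $\log n$, and the minimax rate for a policy that no trial has run.

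## 1. Introduction

An MRT randomizes each participant at many decision points in order to estimate the proximal effect of a mobile health intervention. The usual estimand is the causal excursion effect (Boruvka et al., 2018), which averages over the treatments a participant has already received. MRTs tend to be small, so there is good reason to borrow information from earlier ones.

Huch et al. (2024) developed methods for doing so. They assume that excursion effects agree across trials given a set of moderators, and they name the relaxation of this assumption as an open direction. The assumption is most doubtful when the trials randomize differently. A prompt may work less well for someone who has received many prompts, and the number received is set by the design. Guo, Richardson and Robins (2021) showed that even the qualitative conclusions of an excursion analysis can change with the randomization probability. Conditioning on a fixed number of past treatments leaves a bias, and reweighting all past treatments makes the variance grow exponentially with the length of the trial.

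We ask how much an external MRT is worth in this situation, and find that the answer is all or nothing. Outside a critical window of logarithmic width, the minimax variance is asymptotically
$$\Big(\sum_{j\in\mathcal C} n_j/\sigma_j^2\Big)^{-1}.$$
Here $n_j$ is the size of trial $j$, $\sigma_j^2$ bounds its between-participant variance, and $\mathcal C$ is the connected component of the internal trial in an explicit graph (Theorem 3). This has two unexpected consequences. An external trial can count in full even though its own data cannot estimate the internal effect at the root-$n$ rate. And a trial that is worthless as the only external source can count in full once a third trial, with an intermediate design, is added.

The closest theory covers other regimes. Cheng, Bell and Qian (2023) study efficiency in a single MRT. Kallus, Saito and Uehara (2021) derive the efficiency bound for several logging policies when overlap does not deteriorate with the sample size. Hu and Wager (2023) use mixing to evaluate a new policy from one trial. They weight a fixed window of past treatments and prove a rate that is minimax over all pairs of policies obeying an overlap bound. In our model, we find the rate for each given set of constant policies, and it improves polynomially on fixed windows for stochastic targets (Theorem 5).

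Our estimator borrows from bridge sampling (Bennett, 1976; Meng and Wong, 1996) the idea of reweighting two samples to a common law. The law we use is that of the matching weights of Li and Greene (2013). Connectivity conditions also arise in biased sampling, where they govern identification (Gill, Vardi and Wellner, 1988). The new step is to bridge only the distant past, within participants, so that the bridge removes the bias at no first-order cost in variance.

Section 2 sets up the model. Section 3 constructs the estimator, and Section 4 proves that it cannot be improved. Section 5 treats history-dependent randomization, design, and new policies. Section 6 discusses limitations. All proofs are in the Appendix.

## 2. Preliminaries

### 2.1 Problem setup

There are $J$ independent MRTs, each with $T$ decision points. Trial $j$ has $n_j$ independent and identically distributed (iid) participants. Trial 1 is the internal trial, and $n=n_1$. At time $t$ a participant has history $H_t$, receives a binary treatment $A_t$, and yields an outcome $Y_{t+1}$. Let $W$ collect all of the participant's potential covariates and outcomes. Observed variables equal the corresponding potential ones.

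**Assumption 1** (*Known Randomization*). In trial $j$ there are iid seeds $U_1,U_2,\dots$ with known law $P_j$, independent of $W$. The treatment $A_t$ is a function of $(U_t,H_t)$, and this function is the same in all trials. The probability $e_t=\Pr(A_t=1\mid H_t)$ is known and lies in $[\epsilon,1-\epsilon]$. The likelihood ratios of the seeds are available, and $dP_1/dP_j\le B$.

The leading case is **constant randomization**, in which $U_t=A_t\sim\text{Bernoulli}(p_j)$. Section 5.1 shows that history-dependent designs can also be put in this form. We write $P_j^L$ for the law of $L$ seeds and omit $L$ when it is clear.

For a sequence $x$ of $t-1$ seeds, let $Y_{t+1}(x,a)$ be the outcome when $x$ generates the earlier treatments and $A_t=a$. Define
$$\tau_t(x)=Y_{t+1}(x,1)-Y_{t+1}(x,0),\qquad \vartheta=\frac1T\sum_{t=1}^T\int\tau_t(x)\,dP_1^{t-1}(x).$$
Thus $\vartheta$ is the participant's own average excursion effect under the *internal* design. It is defined for participants of every trial. The estimand is the marginal excursion effect $\theta=\mathbb E_1\vartheta$, where $\mathbb E_j$ denotes expectation in trial $j$.

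The pseudo-outcome
$$Z_t=\frac{A_tY_{t+1}}{e_t}-\frac{(1-A_t)Y_{t+1}}{1-e_t}$$
has conditional mean $\tau_t(U_1,\dots,U_{t-1})$ given $W$ and the past. For weights $w=(w_t)$, put $Z(w)=T^{-1}\sum_t w_tZ_t$, and let $\bar Z_j(w)$ be its average over trial $j$. The internal-only estimator $\bar Z_1(1)$ is unbiased for $\theta$.

### 2.2 Relating the studies

**Assumption 2** (*Moments*). $\mathbb E_j Y_{t+1}(x,a)^4\le M^4$ for all $j,t,x,a$.

**Assumption 3** (*Shared Sequence-Specific Effects*). The function $f_t(x)=\mathbb E_j\tau_t(x)$ does not depend on $j$.

**Assumption 4** (*Fading Carryover*). There is a sequence $\omega_L\downarrow0$ such that, for all $j$, $t$ and $L\ge0$,
$$\mathbb E_j|\tau_t(x)-\tau_t(x')|\le\omega_L$$
whenever $x$ and $x'$ agree in their last $L$ entries.

Assumption 3 holds whenever the trials sample the same population and deliver the same intervention. It allows their excursion effects to differ. Assumption 4 is a coupling condition in the spirit of Wu (2005). We call the carryover **geometric** if $\omega_L=\omega_0e^{-\kappa L}$ with $\omega_0,\kappa>0$.

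Carryover is geometric, for example, if outcomes are bounded and are driven, along with the treatment rule, by a partly hidden state that regenerates with probability $1-e^{-\kappa}$ at each step. In general we assume neither stationarity nor a Markov property, and outcomes may be arbitrarily dependent within a participant.

Fix $\sigma_1,\dots,\sigma_J>0$ with $2\max_j\sigma_j\le M$. Let $\mathcal P$ be the class of models that satisfy Assumptions 2–4 and $\operatorname{Var}_j(\vartheta)\le\sigma_j^2$ for all $j$. The minimax risk is
$$\mathcal R=\inf_{\hat\theta}\sup_{\mathcal P}\mathbb E(\hat\theta-\theta)^2,$$
where the infimum is over all estimators. Throughout, $c$ denotes a constant that does not depend on the sample sizes, on $T$, or on the window lengths.

## 3. Methods based on bridging

### 3.1 The bridged estimator

Define the **overlap** of trials $j$ and $k$ at window length $L$ by
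$$N_{jk}(L)=T\int\min\big(n_j\,dP_j^L,\;n_k\,dP_k^L\big).$$
Roughly, this counts the decision points of one trial that can be matched to decision points of the other on the last $L$ seeds. Let $\nu_{jk}=\nu_{kj}$ be the measure $\min(n_jP_j^L,n_kP_k^L)$, normalized to have mass one.

Choose a short window $\ell\ge1$ and a long window $L\ge1$ with $\ell+L<T$. For participants of trial $j$, set $w_t^{jk}=0$ for $t\le\ell+L$, and otherwise
$$w_t^{jk}=\prod_{s=t-\ell}^{t-1}\frac{dP_1}{dP_j}(U_s)\;\times\;\frac{d\nu_{jk}}{dP_j^L}(U_{t-\ell-L},\dots,U_{t-\ell-1}).$$
These weights move the recent past to the internal design. They move the distant past only as far as the region that trials $j$ and $k$ have in common. Under constant randomization, they depend only on the number of treatments in each of the two windows.

Given a chain of distinct trials $1=j_0,j_1,\dots,j_r=k$, the **bridged estimator** is
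$$\hat\theta_k=\bar Z_1(1)+\sum_{i=1}^r\Big\{\bar Z_{j_i}\big(w^{j_ij_{i-1}}\big)-\bar Z_{j_{i-1}}\big(w^{j_{i-1}j_i}\big)\Big\}.$$
In particular, $\hat\theta_1=\bar Z_1(1)$. Let $\bar\vartheta_k$ be the average of the unobserved effects $\vartheta$ over the participants of trial $k$.

**Theorem 1.** *Suppose Assumptions 1–4 hold. Let $N>0$ be the smallest of $nT$ and the overlaps $N_{j_{i-1}j_i}(L)$ along the chain. Then*
$$\mathbb E(\hat\theta_k-\bar\vartheta_k)^2\le c\left\{\omega_{\ell+L}^2+\frac{\omega_\ell^{2/3}}{\min_j n_j}+\frac{(\ell+L)B^\ell}{N}\right\}.\tag{1}$$

When the right side is $o(1/n)$, the estimator behaves as if we had observed, without error, the effect of the internal design on each participant of trial $k$.

The two windows do different jobs. The short window makes each participant's summary close to that participant's $\vartheta$, so the sum telescopes to $\bar\vartheta_k$. It leaves a bias of order $\omega_\ell$, which may be far larger than $n^{-1/2}$. The long window makes this bias nearly equal on the two sides of each link, so that it cancels.

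### 3.2 Meta-estimator

The bridged estimators share data, but by Theorem 1 they are asymptotically independent. Ordinary precision weighting can therefore combine them. For a set $\mathcal C$ of trials, define
$$\hat\theta_{\mathcal C}=\Big(\sum_{k\in\mathcal C}\frac{n_k}{\sigma_k^2}\Big)^{-1}\sum_{k\in\mathcal C}\frac{n_k}{\sigma_k^2}\,\hat\theta_k.$$
In practice, we replace $\sigma_k^2$ by $\hat\sigma_k^2$, the sample variance of $Z(w)$ in trial $k$. Here $w$ is the weight trial $k$ uses on the last link of its chain, with $w=1$ for $k=1$.

**Corollary 1.** *Suppose all $n_j$ are of order $n$. For each $k\in\mathcal C$, suppose the right side of (1) is $o(1/n)$ and $\operatorname{Var}_k(\vartheta)$ is bounded away from zero. Then, with estimated weights,*
$$\Big(\sum_{k\in\mathcal C}n_k/\hat\sigma_k^2\Big)^{1/2}(\hat\theta_{\mathcal C}-\theta)\to N(0,1)\quad\text{in distribution}.$$

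**Remark 1.** If the populations differ in discrete baseline moderators, the analysis can be run within strata. Assumption 3 is then needed only within strata, and $n_j$ is the stratum count.

**Remark 2.** Let $\phi(R_t)$ be bounded features of time-varying moderators. The proof of Theorem 1 applies entrywise to $\phi(R_t)Z_t$ and $\phi(R_t)\phi(R_t)^\top$, provided Assumptions 3 and 4 hold for $\phi(R_t)\tau_t$ and $\phi(R_t)\phi(R_t)^\top$. These two moments determine the least-squares moderation coefficients.

## 4. Limits of data integration

### 4.1 A lower bound

This section assumes constant randomization. Put $s=\min_j\sigma_j/2$.

**Theorem 2.** *Let $\mathcal C$ be any set of trials containing trial 1. Let $1\le L<T$ with $\omega_L>0$, and put $N_{\mathcal C}=\sum_{j\in\mathcal C}\sum_{k\notin\mathcal C}N_{jk}(L)$. Then*
$$\mathcal R\ge\frac{(1-L/T)^2\,\{1-N_{\mathcal C}/(nT)\}_+^2}{\displaystyle\sum_{j\in\mathcal C}\frac{n_j}{\sigma_j^2-s^2/T}+\frac{2N_{\mathcal C}}{s^2}+\frac{\pi^2}{\min(\omega_L,s)^2}}.$$

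The proof perturbs the effect only after treatment histories that are typical of the trials in $\mathcal C$. Inside $\mathcal C$, the perturbation looks like a shift in a random intercept. Outside $\mathcal C$, it is almost never seen. The least favorable family is centered at a Gaussian model with no carryover at all, so the bound reflects the mere possibility of carryover.

### 4.2 The exact minimax variance

Under geometric carryover, Theorems 1 and 2 meet at the lag $L^*=\lceil(\log n)/(2\kappa)\rceil$, where the carryover falls to the order of $n^{-1/2}$.

**Theorem 3.** *Assume constant randomization and geometric carryover. Let $n\to\infty$, $T/\log n\to\infty$ and $n_j/n\to\lambda_j\in(0,\infty]$. Suppose a set $\mathcal C\ni1$ satisfies the following conditions.*

*(a) Each trial in $\mathcal C$ is joined to trial 1 by a chain whose consecutive members satisfy $N_{jk}(L^*)/(n\log n)\to\infty$.*

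*(b) $N_{jk}(L^*)/n\to0$ for all $j\in\mathcal C$ and $k\notin\mathcal C$.*

*Then*
$$n\mathcal R\longrightarrow\Big(\sum_{j\in\mathcal C}\lambda_j/\sigma_j^2\Big)^{-1}.$$
*The estimator $\hat\theta_{\mathcal C}$ attains this limit, with $L=L^*$ and $\ell\to\infty$ sufficiently slowly.*

The conditions have a simple geometric form. Let $D(q\|p)$ be the Kullback–Leibler divergence between Bernoulli laws.

**Corollary 2.** *In the setting of Theorem 3, let $T=n^{\beta+o(1)}$ with $\beta>0$, and let $n_j=n^{\alpha_j+o(1)}$. Give trial $j$ the interval*
$$I_j=\{q\in[0,1]:D(q\|p_j)<2\kappa(\beta+\alpha_j-1)\}.$$
*Suppose any two of these intervals either intersect or have disjoint closures. Then Theorem 3 applies, and $\mathcal C$ consists of the trials whose intervals lie in the same connected component of $\bigcup_jI_j$ as $I_1$.*

For trials of comparable size, $I_j$ and $I_k$ intersect exactly when $\beta>C(p_j,p_k)/(2\kappa)$, where
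$$C(p_j,p_k)=\min_q\max\{D(q\|p_j),D(q\|p_k)\}$$
is the Chernoff information. Thus an external trial with $p_2\ne p_1$ passes from giving no gain to giving the full gain as $T$ crosses $n^{C(p_1,p_2)/(2\kappa)}$.

### 4.3 Illustration

Table 1 evaluates the threshold for $\kappa=0.1$. Its last column is a necessary condition, from Section 5.3, for trial 2 alone to estimate $\theta$ at the root-$n$ rate.

| $(p_1,p_2)$ | $C(p_1,p_2)$ | Threshold $T$ for full pooling | $T$ needed by trial 2 alone |
|---|---|---|---|
| (0.5, 0.6) | 0.005 | $n^{0.03}$ | at least $n^{0.10}$ |
| (0.2, 0.5) | 0.053 | $n^{0.26}$ | at least $n^{0.96}$ |
| (0.2, 0.8) | 0.223 | $n^{1.12}$ | at least $n^{4.16}$ |

*Table 1. Asymptotic thresholds for two trials of comparable size.*

Now take three trials of size $n$, with $(p_1,p_2,p_3)=(0.2,0.5,0.8)$, a common $\sigma^2$, and $T=n^{1/2}$. The minimax variance is asymptotically $\sigma^2/n$ from trial 1 alone, and it is still $\sigma^2/n$ from trials 1 and 3. It is $\sigma^2/(2n)$ from trials 1 and 2, and $\sigma^2/(3n)$ from all three.

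## 5. Extensions

### 5.1 History-dependent randomization

The next result brings general designs under Assumption 1. It adapts the reduction to randomized response used by Kairouz, Oh and Viswanath (2015).

**Proposition 1.** *Suppose trial $j$ treats with probability $p_j(H_t)\in[\epsilon,1-\epsilon]$, where $\epsilon<1/2$, and each $p_j$ can be evaluated on histories from every trial. Put $\delta=\epsilon/\{\epsilon+(J-1)(1-\epsilon)\}$.*

*Then Assumption 1 holds with seeds consisting of a label in $\{1,\dots,J\}$ and an independent uniform variable. In trial $j$, each label other than $j$ has probability $\delta$. The labels can be simulated after the trials have ended.*

For $J=2$, the overlap is then that of the constant designs $\epsilon$ and $1-\epsilon$. Hence, under geometric carryover, *any* two such trials of comparable size can be fully pooled when
$$\beta>-\frac{\log\{4\epsilon(1-\epsilon)\}}{4\kappa}.$$
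Corollary 2, applied to those two constant designs, shows that this bound cannot be lowered. Assumption 4 here refers to the seeds, so it also limits the memory of the randomization rule.

### 5.2 Designing the internal trial for integration

If the internal trial has not yet been run, the polynomial threshold can be avoided. At each decision point, independently, start a **bridging block** of type $k$ with probability $T^{-1/2}$, for each $k=2,\dots,J$. A block lasts $L$ decision points, during which seeds are drawn from $P_k$. A later block overrides an earlier one. Outside blocks, seeds are drawn from $P_1$.

The estimand is still $\theta$, the effect under the unmodified design. The probability $e_t$ is now computed given the block status at time $t$. Put $m=2(\ell+L)$ and define three weights.

- $v_t^1$ is the indicator that no block starts in $[t-m,t-1]$, divided by its probability.
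- For $k\ge2$, $v_t^k$ is the indicator that the only block starting in $[t-m,t-1]$ has type $k$ and starts at $t-\ell-L$, divided by its probability.
- For $k\ge2$, $u_t^k=\prod_{s=t-\ell}^{t-1}(dP_1/dP_k)(U_s)$.

The last two weights are set to zero for $t\le m$. Let $\tilde\theta_1=\bar Z_1(v^1)$, and for $k\ge2$ let
$$\tilde\theta_k=\bar Z_1(v^1)+\bar Z_k(u^k)-\bar Z_1(v^k).$$

**Theorem 4.** *Suppose Assumptions 1–4 hold, with the internal design modified as above, and that $\liminf n_j/n>0$ for all $j$. Let $\ell\le L$ both tend to infinity, with $\sqrt n\,\omega_L\to0$, $L^2/T\to0$ and $B^\ell\le\sqrt T$. Then $n\,\mathbb E(\tilde\theta_k-\bar\vartheta_k)^2\to0$ for every $k$, uniformly over $\mathcal P$.*

Under geometric carryover, every external trial therefore counts in full once $T/(\log n)^2\to\infty$. The expected fraction of decision points inside blocks is at most $JL/\sqrt T$, which tends to zero.

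### 5.3 Policies that no trial has run

Return to constant randomization. Let $\theta_*$ be the excursion effect under a probability $p_*\in[0,1]$, defined as $\theta$ is but with $P_*=\text{Bernoulli}(p_*)$ in place of $P_1$.

**Theorem 5.** *Assume geometric carryover, $n_j$ of order $n$ for all $j$, and $T=n^{\beta+o(1)}$ with $\beta>0$. The minimax mean squared error for $\theta_*$ over $\mathcal P$ is*
$$n^{o(1)}\big\{n^{-1}+(nT)^{-2\gamma}\big\},\qquad \gamma=\min_{q\in[0,1]}\frac{\kappa+D(q\|p_*)}{2\kappa+\min_jD(q\|p_j)}.$$
*If only some of the trials are used, the same holds with the inner minimum taken over those trials.*

The estimator that attains this rate uses a window of variable length, as in context-tree methods (Rissanen, 1983). It looks back from each decision point and stops once the pooled data are expected to contain too few similar histories. It then applies pooled importance weights of the kind studied by Kallus et al. (2021).

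Consider a single trial with probability $p$. Taking $q=p_*$ shows that root-$n$ estimation requires $\beta\ge D(p_*\|p)/(2\kappa)$, which gives the last column of Table 1. This agrees with the role of the Kullback–Leibler divergence in importance sampling (Chatterjee and Diaconis, 2018).

A fixed window of length $L$ has worst-case bias of order $e^{-\kappa L}$, and its weights have second moment $e^{LD_2}$, where
$$D_2=\log\Big\{\frac{p_*^2}{p}+\frac{(1-p_*)^2}{1-p}\Big\}.$$
Balancing the two gives the exponent $\gamma_0=\kappa/(2\kappa+D_2)$. For $p_*\in\{0,1\}$ we have $\gamma=\gamma_0$, which is the exponent of Hu and Wager (2023). For every other $p_*\ne p$, we show in Appendix A.6 that $\gamma>\gamma_0$.

## 6. Discussion

The value of an external MRT depends on how far the trials' treatment histories overlap, measured at the lag where carryover falls below the standard error. That overlap can be computed from the protocols before any outcome is seen. It need not be direct, since other trials can supply the links. When it is too small, a few bridging blocks in the new trial are enough to replace it.

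Several questions remain open.

- Theorem 3 does not cover overlaps between the orders $n$ and $n\log n$.
- The lower bounds concern constant randomization. For a particular pair of history-dependent policies, Proposition 1 gives only a sufficient condition.
- The lower bounds are minimax over effects that may vary with time. Stronger assumptions, such as time homogeneity or a parametric dosage model, may allow gains that our model does not.
- The choice of $L$ requires a bound on the carryover, and we have not studied performance in small samples.

## Appendix A: Proofs

Write $\|\cdot\|_r$ for the $L^r$ norm. Assumptions 3 and 4 give $|f_t(x)-f_t(x')|\le\omega_L$ when $x$ and $x'$ share their last $L$ entries. By coupling, we obtain the following fact.

**(F)** If two laws for $x$ have the same marginal on the last $L$ entries, then the integrals of $f_t$ under them differ by at most $\omega_L$.

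We also use the method of types (Cover and Thomas, 2006, Theorem 11.1.4). Let $\mathcal A$ be the set of binary sequences of length $l$ with a given fraction $q$ of ones; we call such a set a *type class*. Its probability under iid Bernoulli$(p)$ sampling lies between $(l+1)^{-1}e^{-lD(q\|p)}$ and $e^{-lD(q\|p)}$.

### A.1 Recovering a participant's effect

**Lemma 1.** *Suppose a participant's randomization is driven by independent variables $V_1,V_2,\dots$, which are independent of $W$. Let $1\le\ell\le m<T$ and $K\ge1$. Suppose the weights $w_t\ge0$ satisfy:*

*(i) $w_t$ and $U_{t-\ell},\dots,U_{t-1}$ are functions of $V_{t-m},\dots,V_{t-1}$, ignoring indices below 1;*

*(ii) $\mathbb Ew_t\le1$ and $\mathbb Ew_t^2\le K$;*

*(iii) for $t>m$ and bounded $\varphi$, $\mathbb E\{w_t\varphi(U_{t-\ell},\dots,U_{t-1})\}=\int\varphi\,dP_1^\ell$.*

*Then $\mathbb E\{Z(w)-\vartheta\}^2\le c\,(\omega_\ell^{2/3}+mK/T)$.*

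*Proof.* Let $\tau_t^\circ(x)$ be $\tau_t$ evaluated after replacing all but the last $\ell$ entries of $x$ by a fixed value. Put $\eta=\sup_{t,x}\|\tau_t(x)-\tau_t^\circ(x)\|_2$. Since $\|\tau_t(x)\|_4\le2M$, we have $\eta\le4M$. The interpolation inequality $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$ also gives $\eta\le(4M)^{2/3}\omega_\ell^{1/3}$.

Evaluate $\tau_t$ and $\tau_t^\circ$ at the realized seeds, and write $Z(w)-\vartheta=S_1+S_2+S_3+S_4$, where
$$S_1=\frac1T\sum_tw_t(Z_t-\tau_t),\qquad S_2=\frac1T\sum_tw_t(\tau_t-\tau_t^\circ),$$
$$S_3=\frac1T\sum_t\{w_t\tau_t^\circ-\mathbb E(w_t\tau_t^\circ\mid W)\},\qquad S_4=\frac1T\sum_t\Big\{\mathbb E(w_t\tau_t^\circ\mid W)-\int\tau_t\,dP_1^{t-1}\Big\}.$$

The terms of $S_1$ are martingale differences. Given $W$ and the past, $Z_t$ has second moment at most $\{Y_{t+1}(x,1)^2+Y_{t+1}(x,0)^2\}/\epsilon$, where $x$ is the realized sequence of earlier seeds. Since $W$ is independent of the $V$'s, $\mathbb ES_1^2\le2M^2K/(\epsilon T)$.

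For $S_2$, condition on the $V$'s and apply Minkowski's inequality. This gives $\mathbb ES_2^2\le\eta^2\,\mathbb E\bar w^2$, where $\bar w=T^{-1}\sum_tw_t$. Weights more than $m$ steps apart are independent, so $\mathbb E\bar w^2\le1+(2m+1)K/T$.

Given $W$, the terms of $S_3$ are centered, and those more than $m$ steps apart are independent. Hence $\mathbb ES_3^2\le4M^2(2m+1)K/T$.

By (iii), each term of $S_4$ with $t>m$ equals $\int(\tau_t^\circ-\tau_t)\,dP_1^{t-1}$ and has $L^2$ norm at most $\eta$. Each remaining term has norm at most $4M$. Hence $\|S_4\|_2\le\eta+4Mm/T$.

Adding the four bounds proves the lemma. ∎

### A.2 Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* By Assumption 3, $\mathbb E\bar\vartheta_k=\theta$. Also $\mathbb E\bar Z_1(1)=\theta$. For $t>\ell+L$, both weights on a link $(j,j')$ give the last $\ell+L$ seeds the law $\nu_{jj'}\otimes P_1^\ell$. By (F), the two sides of the link have means that differ by at most $\omega_{\ell+L}$. Therefore
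$$|\mathbb E(\hat\theta_k-\bar\vartheta_k)|\le J\omega_{\ell+L}.$$

For the variance, telescoping gives
$$\hat\theta_k-\bar\vartheta_k=\{\bar Z_1(1)-\bar\vartheta_1\}+\sum_{i=1}^r\Big[\{\bar Z_{j_i}(w^{j_ij_{i-1}})-\bar\vartheta_{j_i}\}-\{\bar Z_{j_{i-1}}(w^{j_{i-1}j_i})-\bar\vartheta_{j_{i-1}}\}\Big].$$
Each of the at most $2J$ terms in braces is an average of iid variables $Z(w)-\vartheta$.

We have $d\nu_{jj'}/dP_j^L\le n_jT/N_{jj'}(L)$ and $dP_1/dP_j\le B$, and both ratios have mean one. So Lemma 1 applies in trial $j$ with $V_t=U_t$, $m=\ell+L$ and $K=B^\ell n_jT/N$. It applies with the same $K$ to $w=1$ in trial 1, because $N\le nT$. Each term therefore has variance at most
$$c\Big\{\frac{\omega_\ell^{2/3}}{n_j}+\frac{(\ell+L)B^\ell}{N}\Big\},$$
and (1) follows. ∎

*Proof of Corollary 1.* The hypotheses make the bound of Lemma 1 tend to zero. Thus the sample standard deviations of $Z(w)$ and $\vartheta$ in trial $k$ differ by $o_P(1)$. Since $\|\vartheta\|_4\le2M$, it follows that $\hat\sigma_k^2-\operatorname{Var}_k(\vartheta)=o_P(1)$. By Theorem 1, $\hat\theta_k=\bar\vartheta_k+o_P(n^{-1/2})$. The $\bar\vartheta_k$ are independent and have mean $\theta$. Lyapunov's theorem and Slutsky's lemma finish the proof. ∎

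### A.3 Proof of Theorem 2

**Lemma 2.** *Assume constant randomization. Let $1\le L<T$, $\mathcal A\subseteq\{0,1\}^L$, $b_1,\dots,b_J\in\{0,1\}$, and $h_0=\min(\omega_L,s)>0$. For every $p_*$, the minimax risk for $\theta_*$ is at least*
$$\frac{(1-L/T)^2P_*(\mathcal A)^2}{\displaystyle\sum_j\frac{b_jn_j}{\sigma_j^2-s^2/T}+\frac{T}{s^2}\sum_jn_jP_j(1_{\mathcal A}\ne b_j)+\frac{\pi^2}{h_0^2}}.$$

*Proof.* For $|h|\le h_0$, consider the model with no covariates, $Y_{t+1}(x,0)=0$, and
$$Y_{t+1}(x,1)=1\{t>L\}\,\{\xi+h\,g_t(x)+s\varepsilon_t\}.$$
Here $g_t(x)$ indicates that the last $L$ entries of $x$ lie in $\mathcal A$. In trial $j$, the variables $\xi\sim N(0,\sigma_j^2-s^2/T)$ and $\varepsilon_t\sim N(0,1)$ are all independent.

This model belongs to $\mathcal P$:

- The $L^4$ norms are at most $3^{1/4}(\sigma_j^2+s^2)^{1/2}+s\le2\sigma_j\le M$.
- The mean $f_t=1\{t>L\}hg_t$ is the same in all trials.
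- If $x$ and $x'$ share their last $l$ entries, then $|\tau_t(x)-\tau_t(x')|$ is zero for $l\ge L$, and at most $|h|\le\omega_l$ for $l<L$.
- $\operatorname{Var}_j(\vartheta)\le(\sigma_j^2-s^2/T)+s^2/T=\sigma_j^2$.

The estimand is $\theta_*=h(1-L/T)P_*(\mathcal A)$.

For each participant of trial $j$, reveal the treatments, the variable $\xi+b_jh$, and the variables $s\varepsilon_t+h(g_t-b_j)$ for $t>L$. These determine the observed data. The law of the treatments does not involve $h$, and given the treatments the other revealed variables are independent Gaussians. The total Fisher information for $h$ is therefore at most the sum of the first two terms in the denominator.

The van Trees inequality (Gill and Levit, 1995) states that the Bayes risk for estimating $ah$ is at least $a^2$ divided by the sum of the mean Fisher information and the information of the prior. It holds for smooth priors that vanish at their endpoints. Apply it with the prior density $h_0^{-1}\cos^2\{\pi h/(2h_0)\}$ on $[-h_0,h_0]$, whose information is $\pi^2/h_0^2$. ∎

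*Proof of Theorem 2.* Apply Lemma 2 with $p_*=p_1$, $b_j=1\{j\in\mathcal C\}$, and
$$\mathcal A=\Big\{x:\max_{j\in\mathcal C}n_jP_j(x)\ge\max_{k\notin\mathcal C}n_kP_k(x)\Big\},$$
where an empty maximum is zero.

If $j\in\mathcal C$ and $x\notin\mathcal A$, then $n_jP_j(x)=\min\{n_jP_j(x),n_kP_k(x)\}$ for some $k\notin\mathcal C$. Summing over $x$ and $j$ gives
$$T\sum_{j\in\mathcal C}n_jP_j(\mathcal A^c)\le N_{\mathcal C}.$$
The same argument gives $T\sum_{k\notin\mathcal C}n_kP_k(\mathcal A)\le N_{\mathcal C}$. The first inequality also shows that $P_1(\mathcal A)\ge1-N_{\mathcal C}/(nT)$. Substituting these bounds in Lemma 2 proves the theorem. ∎

### A.4 Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3.* For the upper bound, take $L=L^*$. Let $N$ be the smallest of $nT$ and the overlaps on the chains in (a), so that $N/(n\log n)\to\infty$. Let $\ell\to\infty$ so slowly that $\ell\le L^*$ and $B^\ell n\log n/N\to0$.

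Since $\omega_{\ell+L^*}^2\le\omega_0^2e^{-2\kappa\ell}/n$, all three terms of (1) are $o(1/n)$. The $\bar\vartheta_k$ are independent, with mean $\theta$ and variance at most $\sigma_k^2/n_k$. Hence, uniformly over $\mathcal P$,
$$\|\hat\theta_{\mathcal C}-\theta\|_2\le\Big(\sum_{k\in\mathcal C}n_k/\sigma_k^2\Big)^{-1/2}+o(n^{-1/2}).$$

For the lower bound, note that the minimum of two products is at least the product of the minima. Thus
$$N_{jk}(L+1)\ge(1-|p_j-p_k|)\,N_{jk}(L)\ge2\epsilon\,N_{jk}(L).$$
By (b), we can let $d\to\infty$ so slowly that $d\le L^*/2$ and $N_{\mathcal C}=o(n)$ at $L=L^*-d$. For this $L$ we have $L/T\to0$ and $n\omega_L^2\ge\omega_0^2e^{2\kappa(d-1)}\to\infty$. Theorem 2 now gives the matching lower bound. ∎

*Proof of Corollary 2.* Put $r_i=2\kappa(\beta+\alpha_i-1)$. Each $P_i$ is constant on each of the $L^*+1$ type classes, so the method of types gives
$$N_{jk}(L^*)=n^{1+\Delta_{jk}/(2\kappa)+o(1)},\qquad \Delta_{jk}=\max_{q\in[0,1]}\min_{i\in\{j,k\}}\{r_i-D(q\|p_i)\}.$$
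If $I_j$ and $I_k$ intersect, then $\Delta_{jk}>0$. The closure of $I_i$ is $\{q:D(q\|p_i)\le r_i\}$, so disjoint closures give $\Delta_{jk}<0$ by compactness. Conditions (a) and (b) follow. ∎

### A.5 Proofs of Proposition 1 and Theorem 4

*Proof of Proposition 1.* Suppress $H_t$ and define
$$g_k=\frac{p_k-\delta\sum_ip_i}{1-J\delta}.$$
The denominator is positive because $\epsilon<1/2$. We have $g_k\ge0$, because
$$(1-\delta)p_k\ge(1-\delta)\epsilon=\delta(J-1)(1-\epsilon)\ge\delta\sum_{i\ne k}p_i.$$
The same argument applied to the numbers $1-p_i$ gives $g_k\le1$.

Given label $k$, set $A_t=1$ when the uniform variable is below $g_k(H_t)$. Since $\sum_kg_k=\sum_kp_k$, the treatment probability in trial $j$ is $(1-J\delta)g_j+\delta\sum_kg_k=p_j$, as required.

The likelihood ratios depend only on the labels and are at most $1/\delta$. The label at time $t$ affects later data only through $A_t$. Drawing the labels independently from their known conditional laws given $(H_t,A_t)$ therefore reproduces the joint law of the labels and the data. ∎

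*Proof of Theorem 4.* In trial 1, let $V_t$ consist of the block decision at time $t$ and one fresh draw from each $P_j$. In the other trials, let $V_t=U_t$.

On the event defining $v_t^1$, the last $\min(\ell+L,t-1)$ seeds are iid from $P_1$. For $t>m$, both $v_t^k$ and $u_t^k$ give the last $\ell+L$ seeds the law $P_k^L\otimes P_1^\ell$. By (F), $|\mathbb E\tilde\theta_k-\theta|\le2\omega_L=o(n^{-1/2})$.

The probability that no block starts in $m$ given steps is at least $1-Jm/\sqrt T$, which exceeds $1/2$ for large $n$. All three weights then satisfy Lemma 1 with $K=2\sqrt T$. Telescoping as in Theorem 1 gives
$$\operatorname{Var}(\tilde\theta_k-\bar\vartheta_k)\le\frac{c\,(\omega_\ell^{2/3}+m/\sqrt T)}{\min_jn_j}=o(1/n).\qquad∎$$

### A.6 Proof of Theorem 5

Sums and minima over $j$ run over the trials used. Put
$$n_+=\sum_jn_j,\qquad G=n_+T,\qquad \bar D(q)=\min_jD(q\|p_j),\qquad L=\Big\lceil\frac{\log G}{2\kappa}\Big\rceil.$$
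Let $\bar P=\sum_j(n_j/n_+)P_j$, a mixture of laws on treatment sequences.

**A preliminary inequality.** Every type class $\mathcal A$ of length $l\le L$ satisfies
$$P_*(\mathcal A)\min\big[e^{-\kappa l},\{G\bar P(\mathcal A)\}^{-1/2}\big]\le b:=c\,(L+1)^{1/2}G^{-\min(\gamma,1/2)}.\tag{2}$$
This is clear if $l=0$ or $P_*(\mathcal A)=0$. Otherwise, let $q$ be the fraction of ones. By the method of types, the left side is at most $c(l+1)^{1/2}e^{-\psi(l)}$, where
$$\psi(l)=lD(q\|p_*)+\max\Big\{\kappa l,\ \frac{\log G-l\bar D(q)}2\Big\}.$$
As a function of real $l$, $\psi$ is linear on $[0,l_q]$ and increasing afterwards, where $l_q=\log G/\{2\kappa+\bar D(q)\}$. Since $\psi(0)=(\log G)/2$ and $\psi(l_q)\ge\gamma\log G$, inequality (2) follows.

**The estimator.** At time $t$, examine the last $l$ treatments for $l=0,1,2,\dots$, and let $\mathcal A$ be their type class. Stop as soon as $G\bar P(\mathcal A)\le e^{2\kappa l}$ or $l=t-1$. This happens by $l=L$. Set $w_t=P_*(\mathcal A)/\bar P(\mathcal A)$, and average $Z(w)$ over all $n_+$ participants.

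**Bias.** For each $t$, the stopped windows $x$ partition the treatment histories, and $w_t=P_*(x)/\bar P(x)$ on each of them. The mean of the estimator is therefore
$$\frac1T\sum_t\sum_xP_*(x)\,\mathbb E_{\bar P}(f_t\mid x).$$
The estimand is the same expression with $\mathbb E_{P_*}$ in place of $\mathbb E_{\bar P}$.

A window of length $t-1$ contributes no bias. Any other stopped window of length $l$ contributes at most $P_*(x)\omega_l$, and for its class the minimum in (2) equals $e^{-\kappa l}$. There are at most $(L+1)^2$ classes, so the bias is at most $\omega_0(L+1)^2b$.

**Variance.** The arguments for $S_1$ and $S_2$ in Lemma 1 give
$$\mathbb E_jZ(w)^2\le c\Big\{\max_t(\mathbb E_jw_t)^2+(L+1)T^{-2}\sum_t\mathbb E_jw_t^2\Big\}.$$
Since $\mathbb E_jw_t\le n_+/n_j\le c$, the variance of the estimator is at most
$$c\Big\{\frac1n+(L+1)\max_t\frac{\mathbb E_{\bar P}w_t^2}{G}\Big\}.$$

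Suppose the rule stops at length $l\ge1$ in class $\mathcal A$. It did not stop at length $l-1$, and adding one treatment multiplies the probability of the class by at least $\epsilon$. Hence $G\bar P(\mathcal A)\ge\epsilon e^{2\kappa(l-1)}$. This inequality also holds for $l=0$.

By (2), each such class satisfies $P_*(\mathcal A)^2/\{G\bar P(\mathcal A)\}\le cb^2$. Summing over classes gives $\mathbb E_{\bar P}w_t^2/G\le c(L+1)^2b^2$. Since $L=O(\log n)$ and $G^{-1}\le n^{-1}$, the upper bound follows.

**Lower bound.** Lemma 2 with window length 1, $\mathcal A=\{0,1\}$ and all $b_j=1$ gives a bound of order $1/n$.

For the other term, let $q$ attain the minimum defining $\gamma$, and let $l=\lfloor l_q\rfloor$. Let $\mathcal A$ be the type class of length $l$ with $\lfloor ql\rfloor$ ones. If $p_*\in\{0,1\}$, then necessarily $q=p_*$. In every case,
$$P_*(\mathcal A)=e^{-lD(q\|p_*)+o(l)},\qquad G\bar P(\mathcal A)\le e^{2\kappa l+o(l)}.$$
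Lemma 2 with window length $l$ and all $b_j=0$ then gives the bound
$$e^{-2l\{\kappa+D(q\|p_*)\}+o(l)}=G^{-2\gamma+o(1)}.\qquad∎$$

**Comparison with fixed windows.** Take a single trial with probability $p$, and let $p_*\notin\{0,p,1\}$. Jensen's inequality gives
$$D(q\|p)\le D_2+2D(q\|p_*),$$
and the inequality is strict at $q=p_*$. Since $D_2>0$, the function $d\mapsto(\kappa+d)/(2\kappa+D_2+2d)$ is strictly increasing, and it equals $\gamma_0$ at $d=0$. The ratio defining $\gamma$ therefore exceeds $\gamma_0$ for every $q$. Its minimum is attained, so $\gamma>\gamma_0$. ∎
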